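\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{invariant}{Invariant}
\newcommand{\MSF}{\operatorname{MSF}}
\newcommand{\mate}{\operatorname{mate}}
\newcommand{\go}[1]{\xrightarrow{\,#1\,}}

\begin{document}

\title{Simplified Worst-Case Deterministic Parallel\\ Dynamic Minimum Spanning Forest}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kopelowitz, Porat and Rosenmutter [SPAA 2018] proved that a minimum spanning forest of an $n$-vertex graph can be maintained deterministically on an EREW PRAM with $O(\sqrt n)$ processors and $O(\log n)$ worst-case time per edge update. We give a simpler proof. A sparse graph is encoded as one word in which every edge appears twice, and a single query on this word serves both insertions and deletions. Each processor stores a piece of the word in one balanced search tree. The proof needs no degree reduction, dynamic trees, adjacency matrix of chunks, or special case for small components.
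\end{abstract}

\section{Introduction}
An algorithm for the \emph{dynamic minimum spanning forest} (MSF) problem receives edge insertions and deletions to a weighted undirected graph $G$ with $n$ vertices and $m$ edges. After each update it reports which edges entered and left the MSF. Frederickson~\cite{Fred} solved the problem sequentially in $O(\sqrt m)$ worst-case time per update, and Eppstein et al.~\cite{EGIN} lowered this to $O(\sqrt n)$ by sparsification.

\paragraph{Dynamic MSF in the PRAM model.}
On an EREW PRAM, update time $O(\log n)$ was achieved with $O(m^{2/3})$ work by Das and Ferragina~\cite{DF}, with $O(n^{2/3}\log\frac mn)$ work by Ferragina~\cite{Ferr}, and with $O(\sqrt n\log n)$ work by Kopelowitz, Porat and Rosenmutter~\cite{KPR}.

The last algorithm builds on the connectivity structure of Kejlberg-Rasmussen et al.~\cite{KKPT}. It reduces the maximum degree to 3, cuts the Euler tour of each tree into chunks, and keeps a matrix of lightest edges between chunks. The matrix is aggregated in $\Theta(\sqrt n)$ balanced trees per tour, and its rows are recomputed with $\Theta(\sqrt n)$ tournament trees. Short tours are treated separately, and insertions use the dynamic trees of Sleator and Tarjan~\cite{ST}.

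\paragraph{Our results.}
We give a new proof of the main theorem of~\cite{KPR}.

\begin{theorem}\label{thm:main}
Dynamic MSF can be solved deterministically on an EREW PRAM with $O(\sqrt n)$ processors in $O(\log n)$ worst-case time per update, and hence with $O(\sqrt n\log n)$ work per update.
\end{theorem}

From the construction above we keep only the use of chunks, together with the sparsification tree that extends it to dense graphs. The outside tools are textbook ones: the exchange rules for MSFs, AVL trees, and parallel broadcast, minimum and sorting. The algorithm needs no preprocessing. The theorem makes no claim about space and we do not optimize it. We reserve $O(n^2)$ memory cells, whereas \cite{KPR} states $O(m\log n)$ for its sparsification tree.

\subsection{Algorithmic Overview}

\paragraph{One word and one query.}
We make the graph connected by adding heavy edges, and walk around its minimum spanning tree. A tree edge is written down whenever it is traversed, and a non-tree edge is written down once at each endpoint. In the resulting word, a tree edge $e$ and a non-tree edge $f$ appear in alternating order exactly when $f$ can replace $e$. This relation is symmetric in its two letters. Hence the heaviest edge on a tree path and the lightest edge across a tree cut are both found by asking for the best letter that alternates with a given one. Replacing $e$ by $f$ swaps two segments of the word.

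\paragraph{Chunks.}
A word of length $N$ is divided into $O(\sqrt N)$ chunks of length $O(\sqrt N)$. Each chunk has one processor and one search tree, in which its letters are ordered by the position of their \emph{other} occurrence. The query becomes two range minima per chunk. Moving segments of the word becomes $O(1)$ splits and joins per chunk. Once $O(1)$ positions have been broadcast, every processor does this without looking at any other chunk.

\paragraph{Parallel sparsification.}
For general graphs we use the sparsification tree of~\cite{EGIN}. All of its levels are updated simultaneously, in two rounds.

\subsection{Other Related Work}

\paragraph{Sources of the ideas.}
Our word is a form of Bernardi's tour of a spanning tree~\cite{Bern}. Tours that list non-tree edges also appear in~\cite{NS}. The link between alternation and fundamental cycles, and the swap of two segments, are classical in the theory of circle graphs and Euler circuits~\cite{dF,ABS}.

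Italiano et al.~\cite{ILMP} update Euler tours by broadcasting shifts of positions. Gilbert and Li~\cite{GL} use such positions to find both heaviest path edges and replacement edges. These two papers count communication rounds, so a machine may scan all of its edges. Our chunks avoid the scan. They are essentially the slabs of the divided $k$-d tree of van Kreveld and Overmars~\cite{vKO}, applied to the points (position, position of the other occurrence).

The use of prefix minima for deletions in Section~\ref{sec:sparsification} is taken from~\cite{KPR}, and we supply a proof of its correctness. Our contribution is the combination of these ideas into a short proof of Theorem~\ref{thm:main}.

\paragraph{Related work on dynamic MSF and connectivity.}
The sequential worst-case update time is now $n^{o(1)}$ deterministically~\cite{CGLNPS} and polylogarithmic with randomization~\cite{MPY}. Tseng et al.~\cite{TDS} gave a randomized batch-parallel algorithm with polylogarithmic span and amortized work. These results do not provide $O(\log n)$ parallel time. Schmidt and Schwentick~\cite{SS} adapted the construction of~\cite{KPR} to maintain connectivity in constant time on a CRCW PRAM.

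\subsection{Organization}
Section~\ref{sec:words} reduces dynamic MSF to three operations on a word. Section~\ref{sec:parallel} implements them in parallel, which settles the case of sparse graphs. Section~\ref{sec:sparsification} extends the result to all graphs and proves Theorem~\ref{thm:main}.

\section{From Dynamic MSF to Words}\label{sec:words}

\subsection{Preliminaries}
As in~\cite{KPR}, the input graph is simple. It starts with no edges. Weights are only compared, and ties are broken by the names of the edges, so every graph $X$ has a unique minimum spanning forest $\MSF(X)$. We identify graphs with their edge sets and use the following standard facts.
\begin{itemize}
\item[(M1)] An edge is in $\MSF(X)$ if and only if its endpoints are not connected by lighter edges of $X$. Hence $Y\subseteq X$ implies $\MSF(X)\cap Y\subseteq\MSF(Y)$, and $\MSF(X)\subseteq Y\subseteq X$ implies $\MSF(Y)=\MSF(X)$. Also, a non-tree edge is the heaviest edge on the cycle that it closes in $\MSF(X)$.
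\item[(M2)] $\MSF(X+e)$ is $\MSF(X)+e$ without the heaviest edge of its cycle, if it has a cycle.
\item[(M3)] Deleting a non-tree edge does not change the MSF. Deleting a tree edge $e$ splits its tree in two. The lightest remaining edge that joins the two parts, if there is one, enters the MSF. It is called the \emph{replacement} of $e$.
\end{itemize}

\paragraph{Word operations.}
In all of our words, every letter that occurs does so exactly twice. Each letter has a \emph{key} from a totally ordered set. Two letters \emph{alternate} if they appear in the order $a\cdots b\cdots a\cdots b$ or $b\cdots a\cdots b\cdots a$. We need three operations on a word $W$.
\begin{itemize}
\item \texttt{Find}$(a)$ returns the two positions and the key of $a$, or reports that $a$ is absent.
\item \texttt{Partner}$(a)$ returns the letter of smallest key that alternates with $a$.
\item \texttt{Splice} cuts $W$ at $O(1)$ given positions, discards some pieces of length one, and concatenates the other pieces and $O(1)$ new one-letter pieces in a given order. The two occurrences of a letter are always discarded together or created together.
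\end{itemize}
A splice may change the key of a letter by discarding the letter and creating it again.

\subsection{Tours}
Let $X$ be a connected graph, possibly with loops, with a root vertex $\rho$ and a spanning tree $T$. Let $W$ be a word whose letters are the edges of $X$. A walker starts at $\rho$ and reads $W$ from left to right. On reading an edge of $T$ it traverses that edge, and on reading any other edge it stays where it is. We call $W$ a \emph{tour} of $(X,T)$ if every edge $uv$ is read once while the walker is at $u$ and once while it is at $v$. For example, let $X$ be the triangle with edges $a=\rho u$, $b=uv$ and $c=\rho v$, and let $T=\{a,b\}$. Then $abcbac$ is a tour.

\begin{lemma}\label{lem:alternate}
In a tour, an edge $e\in T$ alternates with an edge $f\ne e$ if and only if $f$ joins the two components of $T-e$. Equivalently, $e$ lies on the path in $T$ between the endpoints of $f$.
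\end{lemma}
\begin{proof}
The walker changes components of $T-e$ exactly when it reads $e$. So an occurrence of $f$ lies between the two occurrences of $e$ if and only if it is read in the component that does not contain $\rho$. Since $f$ is read once at each endpoint, this happens exactly once if and only if its endpoints are in different components.
\end{proof}

\begin{lemma}\label{lem:exchange}
Let $A\,a\,B\,b\,C\,a\,D\,b\,E$ be a tour of $(X,T)$, where $A,\dots,E$ are possibly empty segments and exactly one of the edges $a,b$ is in $T$. Then $A\,a\,D\,b\,C\,a\,B\,b\,E$ is a tour of $(X,T\triangle\{a,b\})$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:alternate}, $T\triangle\{a,b\}$ is a spanning tree. Write $a=xx'$ and $b=yy'$. Up to the naming of endpoints and segments, the walk is the first row below if $a$ is the tree edge, and the second row if $b$ is the tree edge.
\begin{align*}
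&\rho\go{A}x\go{a}x'\go{B}y\go{b}y\go{C}x'\go{a}x\go{D}y'\go{b}y'\go{E}\\
&\rho\go{A}x\go{a}x\go{D}y'\go{b}y\go{C}x'\go{a}x'\go{B}y\go{b}y'\go{E}
\end{align*}
Swapping the second and fourth segments turns either word into the other. Each segment starts at the same vertex in both rows and contains neither $a$ nor $b$, so its letters are read at the same vertices in both. In both rows, $a$ and $b$ are read once at each endpoint.
\end{proof}

\subsection{Graph Updates}

\begin{lemma}\label{lem:reduction}
Let $H$ be a dynamic graph that starts empty, never has more than $M$ edges, and whose edges touch at most $M$ distinct vertices over the whole execution. Then $\MSF(H)$ can be maintained with $O(1)$ word operations and $O(1)$ additional time per update, on one word of length at most $6M$.
\end{lemma}
\begin{proof}
Form $X$ from $H$ by adding a new root $\rho$ and, for every vertex $v$ touched so far, a \emph{spoke} $s_v=\rho v$ and a loop $\ell_v$ at $v$. The added edges are heavier than all edges of $H$. The spokes keep $X$ connected. Let $T=\MSF(X)$. By (M1) we have $T\cap H=\MSF(H)$, so it suffices to maintain $T$.

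We store a tour $W$ of $(X,T)$, which is initially empty and has length at most $6M$. The key of an edge consists of its name, its weight, and a bit telling whether it is in $T$. Keys are ordered as follows:
\begin{center}
first the tree edges from heaviest to lightest,\\ then the non-tree edges from lightest to heaviest.
\end{center}
Lemma~\ref{lem:alternate} now determines the answers to \texttt{Partner}.
\begin{itemize}
\item If $e=uv\notin T$ and $u\ne v$, then the tree edges that alternate with $e$ form the nonempty tree path from $u$ to $v$. So \texttt{Partner}$(e)$ is the heaviest edge on this path.
\item If $e\in T\cap H$, then the edges that alternate with $e$ are the non-tree edges joining the two components of $T-e$. There is such an edge, since $X-e$ is connected. So \texttt{Partner}$(e)$ is the replacement of $e$.
\end{itemize}
To \emph{exchange} a tree edge and a non-tree edge that alternate, we locate them with \texttt{Find}. One \texttt{Splice} then rearranges $W$ as in Lemma~\ref{lem:exchange} and updates their two keys.

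\emph{Edge insertion.}
Let $e=uv$ be the new edge. If $\ell_u$ is absent from $W$, prepend $s_u\ell_u\ell_us_u$, with $s_u$ as a tree edge. This prefix takes the walker to $u$ and back to $\rho$, so $W$ remains a tour. Do the same for $v$. Next insert $e$, as a non-tree edge, just after the first $\ell_u$ and just after the first $\ell_v$. The walker is at $u$ and at $v$ in these places, so $W$ is a tour of $(X+e,T)$. Let $g=\texttt{Partner}(e)$. If $g$ is heavier than $e$, exchange them. By (M2), the tree is now minimum.

\emph{Edge deletion.}
If the deleted edge $e$ is in $T$, exchange it with \texttt{Partner}$(e)$. Now $e$ is a non-tree edge and does not move the walker, so erasing its two occurrences leaves a tour. By (M3), the tree is minimum.
\end{proof}

\section{Parallel Dynamic MSF on Sparse Graphs}\label{sec:parallel}
The goal of this section is the following statement.

\begin{theorem}\label{thm:sparse}
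Given $M\ge2$, the MSF of a graph $H$ as in Lemma~\ref{lem:reduction} can be maintained deterministically on an EREW PRAM with $O(\sqrt M)$ processors and $O(M)$ memory cells, in $O(\log M)$ worst-case time per update. The same bounds hold for creating the empty instance and for testing whether an edge is in $H$.
\end{theorem}

Let $N=6M$ and $K=\lceil\sqrt N\,\rceil$. We use two standard tools.
\begin{itemize}
\item[(T1)] On an EREW PRAM, $O(K)$ processors can broadcast a value, find the minimum of $O(K)$ values, or sort $O(K)$ values, deterministically in $O(\log K)$ time and $O(K)$ space~\cite{JaJa,Cole}.
\item[(T2)] Consider at most $K$ records, each with a key and a distinct integer \emph{coordinate}. They can serve as the nodes of an AVL tree, ordered by coordinate, on which one processor performs each of the following in $O(\log K)$ worst-case time: split at a coordinate, join two trees when all coordinates of the first are below those of the second, add a constant to all coordinates, and find the smallest key in a range of coordinates.
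\end{itemize}
In (T2), split and join are the usual ones~\cite[\S6.2.3]{Knuth} and only relink records. A node stores its height, the smallest key in its subtree, and its coordinate minus that of its parent. The root stores its true coordinate. A rotation repairs these fields in constant time.

\subsection{The Data Structure}
For a position $p$ of $W$, let $\mate(p)$ be the position of the other occurrence of the same letter. The positions are partitioned into intervals called \emph{chunks}.

\begin{invariant}\label{inv:chunks}
Every chunk has length at most $K$. Between word operations there are at most $2K$ chunks.
\end{invariant}

A chunk stores its first position, its length, and a record for each of its positions $p$. The record holds the letter at $p$, its key, and the offset of $p$ within the chunk. The records lie in an array sorted by letter. They are also the nodes of one tree as in (T2), in which the record of $p$ has coordinate $\mate(p)$.

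Memory is divided into $2K+O(1)$ \emph{slots} of $O(K)$ cells. Each slot is either free or holds one chunk, and each has its own processor. A free slot, or the slot whose chunk contains a given position, is located by a broadcast and a minimum computation. Values needed by several processors are always broadcast first.

\subsection{Splitting and Merging Chunks}

\begin{lemma}\label{lem:chunks}
With $O(K)$ processors and in $O(\log K)$ time, one can split a chunk at a given position, or merge two adjacent chunks of total length at most $K$.
\end{lemma}
\begin{proof}
We take the chunks apart and build them again, using one processor per record.

\emph{Unpacking.}
Go down the tree level by level, with each node passing its true coordinate to its children. This yields a list of tuples $(\text{letter},\text{key},p,\mate(p))$.

\emph{Packing.}
Given such a list for an interval of at most $K$ positions, sort it by letter to obtain the array of records. Then sort references to the records by mate, and link the records into the tree that has the median at the root and is built recursively on the two halves. This is an AVL tree. One pass down tells each node its range of ranks and the coordinate of its parent. One pass up fills in the child pointers, heights and smallest keys.

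Each pass has $O(\log K)$ rounds. In a round, a node communicates only with its parent or with its two children, one at a time, so all accesses are exclusive.

To split a chunk, unpack it, sort the list by $p$, and pack the two parts. To merge two chunks, unpack both and pack the union. No position of $W$ changes, so the other chunks remain valid.
\end{proof}

\subsection{Implementing the Word Operations}

\begin{lemma}\label{lem:operations}
Each of \texttt{Find}, \texttt{Partner} and \texttt{Splice} can be performed in $O(\log K)$ time with $O(K)$ processors on an EREW PRAM, while preserving Invariant~\ref{inv:chunks}.
\end{lemma}
\begin{proof}
\emph{Operation \texttt{Find}$(a)$.}
Each processor searches for $a$ in the array of its chunk by binary search. The smallest and largest positions found are collected by (T1).

\emph{Operation \texttt{Partner}$(a)$.}
Find the positions $p<q$ of $a$. Split at most two chunks, so that every chunk is either contained in the open interval $(p,q)$ or disjoint from it. A letter alternates with $a$ exactly when it occurs at some $x\in(p,q)$ with $\mate(x)<p$ or $\mate(x)>q$. So the processor of each chunk inside $(p,q)$ finds the smallest key among the coordinates below $p$ and among those above $q$. The overall minimum is the answer.

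\emph{Operation \texttt{Splice}.}
Split $O(1)$ chunks so that each chunk lies within one piece, and free the chunks of the discarded pieces. The splice moves all positions of a retained piece $P$ by the same amount $\delta_P$. Broadcast the boundaries of the pieces, their new order, and the numbers $\delta_P$. The processor of each retained chunk then does the following.
\begin{enumerate}
\item Add $\delta_P$ to the first position of the chunk, where $P$ is the piece containing it.
\item Split the tree at the boundaries of the pieces. Each piece $Q$ gives one part, consisting of the records whose mates lie in $Q$.
\item Add $\delta_Q$ to the coordinates of the part of each retained piece $Q$, and join these parts in the new order of the pieces.
\end{enumerate}
The parts of discarded pieces are empty, because letters are discarded in pairs. So every record stays in the tree and now has the new position of its mate as its coordinate. The offsets and the order of the array remain correct. Finally, each new occurrence becomes a chunk of length one. Its position and its mate are known from the description of the splice.

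In all three operations, the searches and tree operations of a processor touch only its own slot, and take $O(\log K)$ time.

\emph{Restoring the invariant.}
The steps above lengthen no chunk and add $O(1)$ chunks. While there are more than $2K$ chunks, sort them by first position and pair the first with the second, the third with the fourth, and so on. There are at least $K$ disjoint pairs, so the shortest pair has total length at most $N/K\le K$. Merge it. This is repeated $O(1)$ times.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
Combine Lemmas~\ref{lem:reduction} and~\ref{lem:operations}. The slots occupy $O(K^2)=O(M)$ cells. The empty instance is created by marking all slots as free, and membership in $H$ is tested by \texttt{Find}.
\end{proof}

\section{Sparsification in the EREW PRAM Model}\label{sec:sparsification}

\subsection{The Sparsification Tree}
By adding isolated vertices, assume that $n=2^h$ and that the vertices are $0,\dots,n-1$. Regard an edge $uv$ with $u<v$ as the cell $(u,v)$ of an $n\times n$ square, and divide the square recursively into quarters. A node $z$ of height $i$ in the resulting tree is a square of side $2^i$. Let $G_z$ be the set of edges of $G$ in this square, and let $F_z=\MSF(G_z)$. These edges touch vertices from a fixed set of size at most $2^{i+1}$. At the root, $F_z=\MSF(G)$.

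If $z$ is a leaf, let $H_z=G_z$. Otherwise let $H_z$ be the disjoint union of the forests $F_y$ of its four children $y$. By (M1),
\begin{equation}\label{eq:sandwich}
F_z\subseteq H_z\subseteq G_z,\qquad\text{and therefore}\qquad \MSF(H_z)=F_z .
\end{equation}
The graph $H_z$ has fewer than $2^{i+2}$ edges. We store it in an instance of Theorem~\ref{thm:sparse} with $M=2^{i+2}$, which leaves room for one extra edge. A node and its empty instance are created when an edge is first inserted into its square. All instances together occupy $\sum_i 4^{h-i}\,O(2^i)=O(n^2)$ cells.

An update of an edge $e$ affects only the $h+1$ nodes whose squares contain $e$. We write $G_i,H_i,F_i$ for the graphs at the one of height $i$ before the update, and $G_i',H_i',F_i'$ for the graphs after it. For $i\ge1$, the graph $H_i'$ is $H_i$ with $F_{i-1}$ replaced by $F_{i-1}'$.

\subsection{Edge Insertion}
\emph{Round 1.} Insert $e$ into all $h+1$ instances. By (M2) and \eqref{eq:sandwich},
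\[
F_i'\subseteq F_i+e\subseteq H_i+e\subseteq G_i' .
\]
So by (M1) the MSF of instance $i$ is now $F_i'$. Thus the instance learns the edge $d_i$, if there is one, that is in $F_i+e$ but not in $F_i'$. Possibly $d_i=e$.

\emph{Round 2.} For each $i\ge1$ such that $d_{i-1}$ exists, delete $d_{i-1}$ from instance $i$. Every instance now holds $H_i'$.

\subsection{Edge Deletion}
We have $e\in F_0$. Let $k$ be the largest index with $e\in F_k$. By (M1), $e\in F_i$ for all $i\le k$. For $i>k$ the forest $F_i$ does not change.

For $i\le k$, let $t_i$ be the replacement of $e$ in $G_i$, and let $r_i$ be its replacement in $H_i$. A missing replacement is written $\bot$. It counts as heavier than every edge, and adding it to a graph does nothing. Then $F_i'=F_i-e+t_i$. Instance $i$ can find $r_i$ on its own, and the next lemma recovers $t_i$. Edges are compared by weight.

\begin{lemma}\label{lem:prefix}
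For all $i\le k$ we have $t_i=\min\{r_0,\dots,r_i\}$.
\end{lemma}
\begin{proof}
Since $t_0=r_0=\bot$, it suffices to show that $t_i=\min\{t_{i-1},r_i\}$ for $1\le i\le k$. Deleting $e$ splits its tree in $F_i$ into two parts. Call an edge other than $e$ \emph{crossing} if it joins these parts. By \eqref{eq:sandwich}, $t_i$ and $r_i$ are the lightest crossing edges of $G_i$ and of $H_i$, respectively. Hence $t_i\le r_i$.

If $t_{i-1}\ne\bot$, then $t_{i-1}$ closes a cycle through $e$ in $F_{i-1}$, and by (M1) it is the heaviest edge of this cycle. The cycle lies in $G_i$ and passes between the two parts along $e$, so it also contains a crossing edge. Hence $t_i\le t_{i-1}$.

This proves $t_i\le\min\{t_{i-1},r_i\}$, with equality if $t_i=\bot$. Otherwise $t_i\in F_i'\subseteq H_i'=H_i-e+t_{i-1}$. So either $t_i=t_{i-1}$, or $t_i$ is a crossing edge of $H_i$ and then $r_i\le t_i$.
\end{proof}

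\emph{Round 1.} Delete $e$ from every instance that contains it. Each instance reports whether $e$ was in its MSF and, if so, reports $r_i$. One processor scans the reports and computes $k$ and $t_0,\dots,t_k$ by Lemma~\ref{lem:prefix}.

\emph{Round 2.} For each $i\le\min\{k,h-1\}$ with $t_i\ne\bot$, insert $t_i$ into instance $i+1$. Every instance now holds $H_i'$.

\subsection{Cost Analysis}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assign to height $i$ a fixed group of $O(2^{i/2})$ processors, as required by Theorem~\ref{thm:sparse}. The total number of processors is $\sum_{i=0}^hO(2^{i/2})=O(\sqrt n)$.

On an update, one processor walks down the sparsification tree and allocates any missing nodes. It gives each group a private copy of the update and the address of its instance. The groups initialize any new instances and run Round 1. The single processor then reads the $h+1$ reports and hands out the updates of Round 2, which the groups run.

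The sequential parts take $O(h)=O(\log n)$ time. In each round every group performs $O(1)$ operations of Theorem~\ref{thm:sparse}, so each round can be allotted a fixed $O(\log n)$ number of steps. Different groups work on disjoint memory, so all accesses are exclusive.

Finally, the change to $\MSF(G)=F_h$ is known and can be reported. After an insertion, $e$ is added and $d_h$ is removed if it exists. After a deletion, $e$ is replaced by $t_h$ if $k=h$, and nothing changes otherwise.
\end{proof}

\section{Conclusion}
Dynamic MSF on a sparse graph amounts to rearranging segments of one word and finding the best letter that alternates with a given letter. One search tree per processor supports both tasks, and two rounds of sparsification then give the bounds of~\cite{KPR} for all graphs. Every processor may still spend $\Theta(\log n)$ steps on its tree. Our proof therefore does not answer the question in~\cite{KPR} of whether $O(\log n)$ time is possible with $O(\sqrt n)$ work.

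\end{document}
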